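\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Nb}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\UC}{\mathrm{UC}_b}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Gelfand transforms of invariant Toeplitz operators]
{Gelfand transforms of invariant Toeplitz operators on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toeplitz operators on a bounded symmetric domain, with symbols invariant under a group of biholomorphisms, often generate a commutative $C^*$-algebra. We determine this algebra whenever it is commutative: it consists of all bounded functions on the spectrum that are uniformly continuous for the total variation distance. We compute the distance, up to uniform equivalence, for all maximal abelian groups of the ball and for quasi-radial symbols, where it comes from real hyperbolic geometry. We also compute it for radial and vertical symbols in any rank. The quasi-radial case answers a question of Bauer.
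\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an irreducible bounded symmetric domain and $A^2_\nu$ one of its standard weighted Bergman spaces. Given a group $H$ of biholomorphisms of $D$, let $\Tc^H$ be the $C^*$-algebra generated by the Toeplitz operators $T_a$ with bounded $H$-invariant symbols. We suppose that $\Tc^H$ is commutative. This happens whenever $H$ acts on $A^2_\nu$ without multiplicities \cite{DOQ}. Examples are the maximal abelian groups of the ball \cite{QV}, and the isotropy group and the other symmetric subgroups of any $D$.

The operators $T_a$ can then be diagonalised simultaneously. Each becomes the multiplication by a function $\gamma_a$, its Gelfand transform, on a set $\Lambda$ of spectral parameters. Integral formulae for $\gamma_a$ are available in many cases, but they leave open the following problem:
\begin{center}
\textit{Which functions on $\Lambda$ are Gelfand transforms of elements of $\Tc^H$?}
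\end{center}

For radial symbols on the disc, the answer is the algebra of bounded sequences that are uniformly continuous for the logarithmic distance \cite{S,GMV}. It is the same on the ball \cite{GMV,BHV}. There are similar results for vertical and angular symbols on the half-plane \cite{HMV,EMV}, and for radial and quasi-radial symbols on the Fock space \cite{EM,DO}. To our knowledge, all such descriptions on Bergman spaces concern a one-dimensional set $\Lambda$.

For quasi-radial symbols on the ball, the eigenvalues are known to oscillate slowly \cite{BV}. Bauer asked for the Gelfand theory of this algebra and whether Toeplitz operators are dense in it (see the introduction of \cite{DM}). The density was proved in \cite{DM}. In higher rank, the radial algebra has recently been characterised in operator-theoretic terms \cite{DDO}.

We solve the problem for every $D$, every weight and every $H$. The answer uses the distance
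$$
\kappa(\lambda,\lambda')=\sup_{\|a\|_\infty\le1}|\gamma_a(\lambda)-\gamma_a(\lambda')|,
$$
which appears in \cite{EM} for radial symbols on the Fock space. It is clear that Gelfand transforms are uniformly continuous for $\kappa$. Theorem~\ref{thm_main} states that there is no other constraint. Theorems~\ref{thm_ball} and~\ref{thm_rank} replace $\kappa$ by an elementary distance in the classical examples. For the remaining groups, such as the real forms in higher rank, Theorem~\ref{thm_main} applies but we do not simplify $\kappa$.

The one-dimensional results rest on Wiener's Tauberian theorem or on explicit Berezin approximations. We use the multiplicativity of characters instead. A character defines a probability on the orbit space $H\backslash D$. Multiplicativity and the decay of the Bergman kernel force this probability to concentrate in a ball of fixed radius. After discretisation, a character is therefore described, up to a small error, by the position of this ball and by a vector of fixed finite dimension. Both data can be read off from finitely many Toeplitz operators at a time.

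Section~\ref{sec_spectra} fixes the notation and lists the spectra of the classical examples. The theorems are stated in Section~\ref{sec_results}. Section~\ref{sec_cells} prepares the discretisation and Section~\ref{sec_proof} proves Theorem~\ref{thm_main}. The distances are computed in Section~\ref{sec_metrics}. The appendix contains the facts that we need about convolutions of functions with operators.

\section{The spectra of the classical examples}
\label{sec_spectra}

We take $D\subset\Cb^n$ in its Harish-Chandra realisation, with rank $r$, multiplicities $\mathsf a,\mathsf b$, genus $p$ and Bergman distance $d$. Let $G$ be the group of its biholomorphisms, $K$ the stabiliser of $0$, and $h(z,w)$ the Jordan triple determinant. For $\nu>p-1$, the space $A^2_\nu$ is defined by the normalised weight $h(z,z)^{\nu-p}$, and its reproducing kernel is $h(z,w)^{-\nu}$ \cite{FK90}.

We write $k_z$ for the normalised kernel at $z$ and $P_z$ for the orthogonal projection onto $\Cb k_z$. For a suitable multiple $d\mu$ of the invariant measure $h(z,z)^{-p}dz$,
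$$
T_a=\int_D a(z)P_z\,d\mu(z),\qquad T_1=I .
$$
The group $G$ acts on $A^2_\nu$ by an irreducible projective unitary representation $\pi$, and $\pi(g)P_z\pi(g)^*=P_{gz}$. We normalise the Haar measure of $G$ so that it projects onto $\mu$.

\subsection{Rotations and translations}
\label{sub_tubes}

Suppose that $D$ has a model
$$
\{(u_1,\dots,u_k,\zeta)\in\Cb^{n_1}\times\dots\times\Cb^{n_k}\times\Cb^l:(t,y)\in Y\},
\qquad t_j=|u_j|^2,\quad y=\Im\zeta,
$$
in which the weight has the form $w(t,y)$, up to the squared modulus of a non-vanishing holomorphic function. Let $H=U(n_1)\times\dots\times U(n_k)\times\Rb^l$ act by rotations of the $u_j$ and translations of $\zeta$. Invariant symbols are then functions on $Y$. For $\lambda=(x,\xi)\in\Rb^k\times\Rb^l$, put
\begin{equation}\label{eq_family}
d\mu_\lambda=\frac1{Z(\lambda)}\prod_j t_j^{x_j-1}\,e^{-2\xi\cdot y}\,w(t,y)\,dt\,dy,
\end{equation}
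where $Z(\lambda)$ makes $\mu_\lambda$ a probability.

Expanding in powers of $u$ and taking the Fourier transform in $\Re\zeta$ turns $T_a$ into the multiplication by $\gamma_a(\lambda)=\int a\,d\mu_\lambda$ (see \cite{QV,V}). Here $x_j-n_j$ is the degree in $u_j$, so the parameter set is
$$
\Lambda=\{(x,\xi):x_j\in n_j+\Nb,\ Z(x,\xi)<\infty\}.
$$

The unit ball has three models of this kind. We write $c=\nu-n>0$, $s=\sum x_j$ and $|t|=\sum t_j$. In each model $w=\varphi^{c-1}$, where $\varphi$ is a defining function of $Y$. Constant factors in $Z$ are omitted.

\smallskip
\textbf{(E)} Here $l=0$ and $\varphi=1-|t|$. Dirichlet's integral gives
$$
Z=\frac{\prod\Gamma(x_j)}{\Gamma(s+c)} .
$$

\textbf{(P)} Here $l=m+1$, $y=(y',y_0)$ and $\varphi=y_0-|t|-2|y'|^2$. This model comes from the Siegel domain $\Im z_n>|u|^2+|\zeta'|^2$ by setting $\zeta_0=z_n-i\,\zeta'\cdot\zeta'$. With $\xi=(\eta,\tau)\in\Rb^m\times(0,\infty)$,
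$$
Z=(2\tau)^{-s-c-m/2}\,e^{|\eta|^2/4\tau}\prod\Gamma(x_j).
$$

\textbf{(H)} Here $l=1$, $0<y<\pi$ and $\varphi=\sin y-|t|$. This model comes from the Siegel domain $\Im z_n>|z'|^2$ by setting $(z',z_n)=(e^{\zeta/2}u,e^\zeta)$. The classical formula
$$
\int_0^\pi e^{-2\xi y}\sin^\alpha y\,dy
=\frac{\pi e^{-\pi\xi}\,\Gamma(\alpha+1)}{2^\alpha|\Gamma(1+\alpha/2+i\xi)|^2}
$$
gives, for $\xi\in\Rb$,
$$
Z=\frac{2^{-s}e^{-\pi\xi}\prod\Gamma(x_j)}{|\Gamma(\omega+\frac12)|^2},
\qquad \omega=\frac{s+c}2+i\xi .
$$

When all $n_j=1$, we obtain the $n+2$ maximal abelian groups of \cite{QV}. Case (E) is the quasi-elliptic group and case (H) is the quasi-hyperbolic group. Case (P) comprises the quasi-parabolic, quasi-nilpotent and nilpotent groups. For general $n_j$, the symbols in (E) are called quasi-radial.

In each case we map $\Lambda$ into the real hyperbolic space of dimension $k+l$. For (E) and (H) we use the hyperboloid $X_0^2-|X|^2=c$, and for (P) the upper half-space. Writing $\sqrt x=(\sqrt{x_1},\dots,\sqrt{x_k})$, we set
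\begin{equation}\label{eq_iota}
\iota(\lambda)=
\begin{cases}
(\sqrt{s+c},\ \sqrt x)&\text{in case (E)},\\
(\sqrt{x/\tau},\ \eta/\tau,\ 1/\sqrt\tau)&\text{in case (P)},\\
(\Re\sqrt{2\omega},\ \Im\sqrt{2\omega},\ \sqrt x)&\text{in case (H)}.
\end{cases}
\end{equation}

A domain of tube type has a model of the same kind, with $k=0$. The set $Y$ is a symmetric cone $\Omega$ with determinant $\Delta$, and $w=\Delta^{\nu-2n/r}$. The invariant symbols are called vertical. We have $\Lambda=\Omega$ and $Z(\xi)=\Delta(\xi)^{n/r-\nu}$ \cite[Ch.~VII and XIII]{FK94}.

\subsection{Radial symbols}
\label{sub_radial}

Let $H=K$. The polynomials decompose into inequivalent irreducible $K$-modules $\Pc_m$, indexed by the set $\Lambda$ of partitions $m_1\ge\dots\ge m_r\ge0$. We use three known facts.

(a) On $\Pc_m$, the Fischer inner product is $(\nu)_m$ times that of $A^2_\nu$, where $(\nu)_m=\prod_j(\nu-(j-1)\mathsf a/2)_{m_j}$ \cite{FK90}.

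(b) Multiplication by a linear form maps $\Pc_m$ into $\bigoplus_j\Pc_{m+e_j}$ \cite{U}.

(c) Let $\Omega$ be the cone of the Euclidean Jordan algebra attached to a maximal tripotent $e$, and let $\Delta_m$ be its power functions. The eigenvalue of $T_a$ on $\Pc_m$ is
$$
\gamma_a(m)=\frac1{Z(m)}\int_{\Omega\cap(e-\Omega)}a(\sqrt x)\,\Delta_m(x)\Delta(x)^{\mathsf b}\Delta(e-x)^{\nu-p}\,dx
$$
(see \cite{FK90,DQ}). By the beta integral of $\Omega$ \cite[Ch.~VII]{FK94}, for all real $m_j\ge0$ and up to a constant factor,
\begin{equation}\label{eq_beta}
Z(m)=\prod_{j=1}^r\frac{\Gamma(m_j+\alpha_j)}{\Gamma(m_j+\alpha_j+\beta)},
\end{equation}
where $\alpha_j=1+\mathsf b+(r-j)\mathsf a/2$ and $\beta=\nu-p+1+(r-1)\mathsf a/2>0$.

\section{Results}
\label{sec_results}

Let $H$ be an arbitrary subgroup of $G$. By a \emph{symbol} we mean from now on an $H$-invariant element of $L^\infty(D)$. For $F\in L^\infty(G)$ and a trace class operator $A$, we consider the weak integral
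$$
F*A=\int_G F(g)\,\pi(g)A\pi(g)^*\,dg .
$$
The next statement does not require commutativity. It follows the pattern of known results on the Fock space and on the ball \cite{W,X,F,DM}; see \cite{DDO} and its references for higher rank. We need it for all weights and for non-compact $H$, so a proof is given in the appendix.

\begin{prop}\label{prop_conv}
We have $\|F*A\|\le\|F\|_\infty\|A\|_1$. If $F$ is left $H$-invariant, then $F*A\in\Tc^H$. The operators $T_a$, where $a$ is a symbol, are norm dense in $\Tc^H$.
\end{prop}

Assume now that $\Tc^H$ is commutative, and let $X$ be its Gelfand spectrum. For $\sigma\in X$ we put $\gamma_a(\sigma)=\sigma(T_a)$, so that $\kappa$ is a distance on $X$. Let $\Sigma$ be the set of $\sigma\in X$ such that $\gamma_a(\sigma)\ne0$ for some symbol $a$ supported within a finite distance of an $H$-orbit.

The set $\Sigma$ is dense in $X$. Indeed, let $a_R$ be the indicator function of the $R$-neighbourhood of an orbit. If the Gelfand transform of $S\in\Tc^H$ vanishes on $\Sigma$, then $ST_{a_R}=0$ for all $R$. Since $T_{a_R}\to I$ weakly, $S=0$.

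In the examples of Section~\ref{sec_spectra}, the functions $\gamma_a$ are continuous on $\Lambda$, so the norm of an element of $\Tc^H$ is the supremum of the corresponding function. The points of $\Lambda$ thus define a dense set of characters. These belong to $\Sigma$, because $\gamma_{a_R}(\lambda)\to1$ by monotone convergence.

We write $\UC$ for the bounded uniformly continuous functions on a metric space.

\begin{thm}\label{thm_main}
Let $\nu>p-1$ and let $H$ be a subgroup of $G$ such that $\Tc^H$ is commutative. Let $\Lambda$ be $\Sigma$, or any subset of $\Sigma$ that is dense in $X$. Then the Gelfand transform is an isometric $*$-isomorphism
$$
\Tc^H\longrightarrow\UC(\Lambda,\kappa),
$$
and the functions $\gamma_a$ form a dense subspace of $\UC(\Lambda,\kappa)$.
\end{thm}

In other words, $X$ is the Samuel compactification of $(\Lambda,\kappa)$. It remains to identify $\kappa$ up to uniform equivalence.

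\begin{thm}\label{thm_ball}
Let $D$ be the unit ball, with any weight, and let $H$ be a group of type {\rm(E)}, {\rm(P)} or {\rm(H)}. Then $\kappa(\lambda,\lambda')$ is uniformly equivalent to the hyperbolic distance between $\iota(\lambda)$ and $\iota(\lambda')$. Hence $\Tc^H$ is isomorphic to $\UC(\iota(\Lambda))$.
\end{thm}

For $n=1$ this recovers the three known descriptions on the disc. Case (E) answers Bauer's question.

\begin{cor}
A bounded function $f$ on $\prod_j(n_j+\Nb)$ is the eigenvalue function of an element of the quasi-radial Toeplitz algebra if and only if $f(x)-f(x')\to0$ as
$$
\sqrt{(s+c)(s'+c)}-\sum_j\sqrt{x_jx_j'}\longrightarrow c ,
$$
where $s=\sum x_j$ and $s'=\sum x_j'$.
\end{cor}

\begin{thm}\label{thm_rank}
Let $D$ have any rank and let $\nu>p-1$.
\begin{itemize}
\item[(i)] If $D$ is the tube over $\Omega$, the vertical Toeplitz algebra is isomorphic to $\UC(\Omega)$, for the Riemannian distance of the symmetric space $\Omega$.
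\item[(ii)] The algebra $\Tc^K$ is isomorphic to the algebra of bounded functions on partitions that are uniformly continuous for the distance
$$
\sum_{j=1}^r\Big|\log\frac{1+m_j}{1+m_j'}\Big| .
$$
\end{itemize}
\end{thm}

\section{Off-diagonal decay and cells}
\label{sec_cells}

\subsection{The operators $Q_R$}

Let $Q_R$ be the integral operator on $L^2(D,\mu)$ whose kernel equals $|\langle k_w,k_z\rangle|$ when $d(z,w)>R$, and $0$ otherwise.

\begin{lem}\label{lem_KS}
The operator $Q_R$ is bounded for $R\ge0$, and $\|Q_R\|\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
The function $|\langle k_z,k_0\rangle|=h(z,z)^{\nu/2}$ is in $L^q(\mu)$ when $q\nu/2>p-1$. As $\nu>p-1$, this holds for some $q\in[1,2)$. After lifting to the identity component of $G$, the operator $Q_R$ is the convolution with the part of this function supported in $d(z,0)>R$. On a connected semisimple group with finite centre, the Kunze--Stein inequality \cite{C} states that $\|f*\phi\|_2\le C_q\|f\|_2\|\phi\|_q$ for $1\le q<2$. The lemma follows.
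\end{proof}

\subsection{Cells}

The pseudo-distance $\rho(z,w)=\inf_{g\in H}d(gz,w)$ is $H$-invariant in each variable. Given $\delta\in(0,1]$, we choose a maximal family $(z_i)_{i\in I}$ with $\rho(z_i,z_j)\ge\delta$ for $i\ne j$. It is countable. We partition $D$ into $H$-invariant Borel sets $E_i$ such that $\rho(z,z_i)<\delta$ on $E_i$, and call them \emph{cells of mesh $\delta$}. We put
$$
B(i,R)=\{j\in I:\rho(z_i,z_j)\le R\}.
$$

For fixed $\delta$ and $R$, the cardinality of $B(i,R)$ is bounded independently of $i$. To see this, use $H$ to move each $z_j$, $j\in B(i,R)$, to within distance $R+1$ of $z_i$. The balls of radius $\delta/2$ around the new points are disjoint. They have equal measures and lie in a ball of radius $R+2$.

\begin{lem}\label{lem_step}
Let $\eps>0$. If the mesh is small enough, then for every symbol $a$ with $|a|\le1$ there is a symbol $a'$, constant on each cell, such that $|a'|\le1$ and $\|T_a-T_{a'}\|\le\eps/2$.
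\end{lem}

\begin{proof}
Choose $\delta_0>0$ such that $\|P_z-P_0\|_1\le\eps/4$ for $d(z,0)<\delta_0$. Let $\bar a(z)$ be the mean of $a$ on the ball of radius $\delta_0$ around $z$, and let $F(g)=a(g0)$. Then $T_a=F*P_0$. Since $G$ is unimodular, $T_{\bar a}=F*\bar P$, where $\bar P$ is the mean of $P_{x^{-1}0}$ over $\{x\in G:d(x0,0)<\delta_0\}$. Proposition~\ref{prop_conv} gives $\|T_a-T_{\bar a}\|\le\eps/4$.

The function $\bar a$ is $H$-invariant and uniformly continuous, with a modulus of continuity that does not depend on $a$. For a small mesh we thus have $|\bar a-\bar a(z_i)|\le\eps/4$ on each $E_i$. We take $a'=\bar a(z_i)$ on $E_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}
\label{sec_proof}

Fix a system of cells. For $S\subset I$ and $\sigma\in X$, let $\sigma(S)=\gamma_a(\sigma)$, where $a$ is the indicator function of $\bigcup_{i\in S}E_i$. We write $\sigma(i)$ for $\sigma(\{i\})$. For fixed $\sigma$, this is a finitely additive probability on $I$. For fixed $S$, it is a continuous function on $X$.

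\subsection{The concentration lemma}

\begin{lem}\label{lem_conc}
If $\sigma\in\Sigma$, then $\sum_i\sigma(i)=1$. Moreover, for each $R>2$ there is $i\in I$ such that
$$
\sigma(B(i,R))\ge1-\|Q_{R-2}\| .
$$
\end{lem}

\begin{proof}
Let $a_i$ be the indicator function of $E_i$, and let $b_i$ be that of the union of the cells $E_j$ with $j\notin B(i,R)$. If $z\in E_i$ and $b_i(w)=1$, then $d(z,w)>R-2$.

Let $v\in A^2_\nu$ and put $V(w)=|\langle v,k_w\rangle|$, so that $\|V\|_2=\|v\|$. For $z\in E_i$ we have $|\langle T_{b_i}v,k_z\rangle|\le (Q_{R-2}V)(z)$. Hence
$$
\sum_i\langle T_{b_i}T_{a_i}T_{b_i}v,v\rangle
=\sum_i\int_{E_i}|\langle T_{b_i}v,k_z\rangle|^2\,d\mu(z)
\le\|Q_{R-2}\|^2\|v\|^2 .
$$
Every finite partial sum of $\sum T_{b_i}T_{a_i}T_{b_i}$ is therefore a positive element of $\Tc^H$ of norm at most $\|Q_{R-2}\|^2$. Applying the multiplicative functional $\sigma$, we obtain
\begin{equation}\label{eq_conc}
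\sum_i\sigma(i)\big(1-\sigma(B(i,R))\big)^2\le\|Q_{R-2}\|^2 .
\end{equation}

A bounded neighbourhood of an orbit meets only finitely many cells. As $\sigma\in\Sigma$, it follows that $\sigma(i_0)>0$ for some $i_0$. By \eqref{eq_conc} and Lemma~\ref{lem_KS}, $\sigma(B(i_0,R))\to1$ as $R\to\infty$. These sets are finite, so $\sum\sigma(i)=1$. The left-hand side of \eqref{eq_conc} is now an average, which gives the second assertion.
\end{proof}

In particular, if $\sigma\in\Sigma$ and $a'$ takes the value $a'_i$ on $E_i$, then $\gamma_{a'}(\sigma)=\sum a_i'\sigma(i)$. When the mesh is as in Lemma~\ref{lem_step}, we deduce that
\begin{equation}\label{eq_kappa}
\kappa(\sigma,\sigma')\le\eps+\sum_i|\sigma(i)-\sigma'(i)|
\qquad(\sigma,\sigma'\in\Sigma).
\end{equation}

\subsection{Separation}

The next proof uses the colouring of a space of bounded geometry, a standard device in coarse geometry.

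\begin{prop}\label{prop_sep}
Two subsets of $\Sigma$ at positive $\kappa$-distance have disjoint closures in $X$.
\end{prop}

\begin{proof}
Let $U,V\subset\Sigma$ have a common adherent point $\chi\in X$, and let $0<\eps<1/2$. We shall find $\sigma\in U$ and $\sigma'\in V$ with $\kappa(\sigma,\sigma')\le7\eps$. Along the way we may intersect $U$ or $V$ with a neighbourhood of $\chi$, or replace it by a suitable piece of a finite partition, since $\chi$ remains adherent.

Choose the mesh so that \eqref{eq_kappa} holds, and choose $R>2$ with $\|Q_{R-2}\|\le\eps$. By Lemma~\ref{lem_conc}, each $\sigma\in\Sigma$ has a \emph{centre}, that is, an index $i$ with $\sigma(B(i,R))\ge1-\eps$. We select one for each $\sigma$.

The graph that joins $i$ and $j$ when $\rho(z_i,z_j)\le6R$ has bounded degree. It can thus be properly coloured with finitely many colours. Shrinking $U$, we may assume that the centres of its elements lie in a single colour class $I_0$. The sets $B_i=B(i,3R)$, $i\in I_0$, are pairwise disjoint.

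Let $S=\bigcup_{i\in I_0}B(i,R)$. Then $\sigma(S)\ge1-\eps$ on $U$, so $\chi(S)\ge1-\eps>\eps$. Shrinking $V$, we may assume that $\sigma'(S)>\eps$ for all $\sigma'\in V$. The ball of radius $R$ around the centre of $\sigma'$ then meets $S$, and so it is contained in some $B_i$. Consequently every $\sigma\in U\cup V$ has an index $i(\sigma)\in I_0$ such that
$$
\sigma(B_{i(\sigma)})\ge1-\eps .
$$

Let $N$ bound the cardinalities of the $B_i$, and enumerate each of them. For $1\le j\le N$, let $S_j$ consist of the $j$-th elements of the sets $B_i$, $i\in I_0$. Shrinking once more, we may assume that
$$
\sum_{j=1}^N|\sigma(S_j)-\chi(S_j)|\le\eps\qquad(\sigma\in U\cup V).
$$

There are $\sigma\in U$ and $\sigma'\in V$ with $i(\sigma)=i(\sigma')$. Otherwise the set $\bigcup_{\sigma\in U}B_{i(\sigma)}$ would have mass at least $1-\eps$ for all elements of $U$ and at most $\eps$ for all elements of $V$. This is incompatible with a common adherent point.

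Call this index $i$. The indices outside $B_i$ contribute at most $2\eps$ to the sum in \eqref{eq_kappa}. Those in $B_i$ contribute
$$
\sum_{j}|\sigma(S_j\cap B_i)-\sigma'(S_j\cap B_i)|
\le2\eps+\sum_j|\sigma(S_j)-\sigma'(S_j)|\le4\eps .
$$
Thus $\kappa(\sigma,\sigma')\le7\eps$.
\end{proof}

\subsection{End of the proof}

Since $\Lambda$ is dense in $X$, the restriction to $\Lambda$ of the Gelfand transform is an isometric $*$-homomorphism. Each $\gamma_a$ is Lipschitz for $\kappa$, so the image is contained in $\UC(\Lambda,\kappa)$.

Conversely, let $f\in\UC(\Lambda,\kappa)$ be real. For $t<t'$, the sets $\{f\le t\}$ and $\{f\ge t'\}$ are at positive distance. By Proposition~\ref{prop_sep}, their closures in $X$ are disjoint. Hence $f$ has a limit along $\Lambda$ at every point of $X$, and these limits define a continuous extension of $f$ to $X$. This extension is the Gelfand transform of an element of $\Tc^H$.

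The density of the functions $\gamma_a$ follows from Proposition~\ref{prop_conv}.

\section{Proofs of Theorems~\ref{thm_ball} and~\ref{thm_rank}}
\label{sec_metrics}

\subsection{Exponential families}

In the setting of Subsection~\ref{sub_tubes} we have $\kappa(\lambda,\lambda')=\|\mu_\lambda-\mu_{\lambda'}\|_1$. We use two standard facts about exponential families such as \eqref{eq_family}.

First, the Hellinger affinity of $\mu_\lambda$ and $\mu_{\lambda'}$, that is, the integral of the geometric mean of their densities, is $e^{-J}$, where
$$
J(\lambda,\lambda')=\tfrac12\log Z(\lambda)+\tfrac12\log Z(\lambda')-\log Z\big(\tfrac{\lambda+\lambda'}2\big).
$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_hell}
2(1-e^{-J})\le\|\mu_\lambda-\mu_{\lambda'}\|_1\le2(1-e^{-2J})^{1/2}.
\end{equation}

Second, the Hessian $\mathcal I$ of $\log Z$, or Fisher metric, is the covariance form of $(\log t,-2y)$ under $\mu_\lambda$. In particular it is positive definite. Along a path of real parameters we have $\|\frac{d}{dt}\mu_{\lambda(t)}\|_1\le\mathcal I(\dot\lambda)^{1/2}$. Therefore
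\begin{equation}\label{eq_fisher}
\|\mu_\lambda-\mu_{\lambda'}\|_1\le\text{the $\mathcal I$-length of any path from $\lambda$ to $\lambda'$}.
\end{equation}

For the tube over $\Omega$, move $\xi$ to $e$ by an automorphism of the cone, and let $e^{t_1},\dots,e^{t_r}$ be the eigenvalues of the image of $\xi'$. The Riemannian distance is proportional to $(\sum t_j^2)^{1/2}$, and
$$
J(\xi,\xi')=(\nu-n/r)\sum_j\log\cosh(t_j/2).
$$
Theorem~\ref{thm_rank}(i) now follows from \eqref{eq_hell} and Theorem~\ref{thm_main}.

\subsection{The ball}

Let $\Xi$ be the convex set of real parameters $(x,\xi)$ with all $x_j\ge1/2$, and with $\tau>0$ in case (P). On $\Xi$ we define the quadratic forms
\begin{align*}
q_E&=\sum_j\frac{dx_j^2}{x_j}-\frac{ds^2}{s+c}
=\sum_j\frac{(s\,dx_j-x_j\,ds)^2}{s^2x_j}+\frac{c\,ds^2}{s(s+c)},\\
q_P&=\sum_j\frac{(\tau\,dx_j-x_j\,d\tau)^2}{\tau^2x_j}
+\Big(c+\frac m2\Big)\frac{d\tau^2}{\tau^2}+\frac{|\tau\,d\eta-\eta\,d\tau|^2}{2\tau^3},\\
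q_H&=\sum_j\frac{dx_j^2}{x_j}-2\Re\frac{d\omega^2}{\omega}
=q_E+\frac{2\,(\Im(\bar\omega\,d\omega))^2}{|\omega|^2\Re\omega},
\end{align*}
where $q_E=0$ if $k=0$. Let $q$ be the form that corresponds to the case at hand.

Differentiating \eqref{eq_iota}, we find that the pull-back of the hyperbolic metric is $q/4$ in cases (E) and (H). In case (P) it is a sum of the same three terms as $q_P$, with other positive coefficients. In every case it is comparable to $q$.

\begin{lem}\label{lem_log}
Let $\phi$ be one of the functions $x_j$, $s$, $s+c$, $\tau$, $\omega$ that occur in the denominators of $q$. Then $|d\phi|\le C|\phi|\sqrt q$ on $\Xi$.
\end{lem}

\begin{proof}
In cases (E) and (H), the last term of $q_E$ controls $ds/s$, and hence $ds/(s+c)$. The other terms control $dx_j/x_j-ds/s$. Case (P) is the same, with $\tau$ in place of $s$.

Finally, in case (H) we have $|\Im(d\omega/\omega)|\le(q\Re\omega/2)^{1/2}/|\omega|$ and
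$$
\Re\frac{d\omega}\omega=\frac{ds}{s+c}+\frac{\Im\omega}{\Re\omega}\,\Im\frac{d\omega}\omega .
$$
Since $\Re\omega\ge c/2$, both parts of $d\omega/\omega$ are $O(\sqrt q)$.
\end{proof}

\begin{lem}\label{lem_hess}
The forms $\mathcal I$ and $q$ are comparable on $\Xi$.
\end{lem}

\begin{proof}
Write $\psi'=(\log\Gamma)''$ and $\psi'(x)=1/x+\theta(x)$. For $x>0$ it is classical that
$$
\frac1{2x^2}<\theta(x)<\frac1{2x^2}+\frac1{6x^3}.
$$
Put $\Theta=\sum\theta(x_j)\,dx_j^2$. By Lemma~\ref{lem_log}, $0\le\Theta\le Cq$.

In case (P) we have $\mathcal I=q+\Theta$, and the claim follows.

In case (E) we have $\mathcal I=q+\Theta-\theta(s+c)\,ds^2\le Cq$. Also
$$
\Theta\ge\frac12\sum\frac{dx_j^2}{x_j^2}\ge\frac{ds^2}{2s^2},
$$
so that $\mathcal I\ge q-ds^2/(6s^3)\ge(1-C/s)\,q$.

In case (H) we have
$$
\mathcal I=\sum\psi'(x_j)\,dx_j^2-2\Re\big(\psi'(\omega+\tfrac12)\,d\omega^2\big).
$$
For $\Re\omega>0$, Stirling's expansion gives $\psi'(\omega+\frac12)=1/\omega+O(|\omega|^{-3})$. By Lemma~\ref{lem_log}, $\mathcal I=q+\Theta+O(q/|\omega|)$.

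In the last two cases the claim is thus proved outside a compact subset of $\Xi$. On that subset both forms are continuous and positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ball}]
The map $\iota$ is a diffeomorphism from $\{x_1,\dots,x_k>0\}$ onto an intersection of $k$ hyperbolic half-spaces. Moreover $\sqrt{x_j}$ is a fixed increasing function of the distance to the boundary of the $j$-th half-space. As $x_j\ge1$ on $\Lambda$, a uniform neighbourhood of $\iota(\Lambda)$ lies in $\iota(\Xi)$.

If $\iota(\lambda)$ and $\iota(\lambda')$ are close enough, the geodesic between them therefore stays in $\iota(\Xi)$. By \eqref{eq_fisher} and Lemma~\ref{lem_hess}, $\kappa(\lambda,\lambda')$ is at most a constant times their distance.

Conversely, let $\lambda\ne\lambda'$ and $v=\lambda'-\lambda$. Let $L(t)=q_{\lambda+tv}(v)^{1/2}$ be the speed of the segment between them, for $0\le t\le1$. Write $q$ as a sum of non-negative terms, as above. Along the segment all numerators are constant, and the denominators are products of powers of the functions $|\phi|$ of Lemma~\ref{lem_log}. Hence $|(L^2)'|\le CL^3$, which means that $1/L$ is Lipschitz with a uniform constant $C$.

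Suppose that the hyperbolic distance is at least $\eps$. Then $L(t_0)\ge\eps/C$ for some $t_0$, and so $L\ge(C/\eps+C)^{-1}$ on all of $[0,1]$. By Taylor's formula,
$$
J(\lambda,\lambda')=\frac12\int_0^1\min(t,1-t)\,\mathcal I_{\lambda+tv}(v)\,dt .
$$
By Lemma~\ref{lem_hess}, this has a positive lower bound that depends only on $\eps$. By \eqref{eq_hell}, so does $\kappa(\lambda,\lambda')$.

The two distances are thus uniformly equivalent, and Theorem~\ref{thm_main} gives the last assertion.
\end{proof}

\subsection{Radial symbols}

The probabilities in fact (c) of Subsection~\ref{sub_radial} also form an exponential family. By \eqref{eq_beta}, its Fisher metric is
$$
\sum_j\big(\psi'(m_j+\alpha_j)-\psi'(m_j+\alpha_j+\beta)\big)\,dm_j^2
\le C\sum_j\frac{dm_j^2}{(1+m_j)^2}.
$$
By \eqref{eq_fisher}, each $\gamma_a$ is Lipschitz for the logarithmic distance. This gives one inclusion in Theorem~\ref{thm_rank}(ii).

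On any metric space, the bounded Lipschitz functions are dense in $\UC$. So let $f$ be bounded, real and Lipschitz for the logarithmic distance, and let $M$ act on $\Pc_m$ by $f(m)$. It suffices to show that $M\in\Tc^K$. Since $M$ commutes with $K$, the operator $M_z=\pi(g)M\pi(g)^*$ depends only on $z=g0$. We first show that
\begin{equation}\label{eq_cont}
\|M_z-M\|\to0\quad\text{as }z\to0 .
\end{equation}

Let $v\in\Cb^n$. Multiplication by the linear form $(z|v)$ is bounded on $A^2_\nu$. Call its blocks $A_{m,j}:\Pc_m\to\Pc_{m+e_j}$; by (b), there are no others. Its adjoint for the Fischer inner product is the derivative $\partial_v$. By (a), the block of $\partial_v$ from $\Pc_{m+e_j}$ to $\Pc_m$ is
$$
\big(\nu-(j-1)\mathsf a/2+m_j\big)A_{m,j}^*,
$$
where the adjoint is taken in $A^2_\nu$. Its norm is at most $C|v|(1+m_j)$.

On the other hand, $|f(m+e_j)-f(m)|\le C/(1+m_j)$. Thus $[\partial_v,M]$ is a sum of $r$ orthogonal direct sums of blocks of norm at most $C|v|$, and it is bounded. The same is true of the commutator of $M$ with the formal adjoint $\partial_v^*$.

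The transvections through $0$ act by the unitary groups generated by the operators $\partial_v-\partial_v^*$. The polynomials are a core for these generators, and $M$ preserves them. We obtain $\|M_z-M\|\le C\,d(z,0)$, which proves \eqref{eq_cont}.

The passage from \eqref{eq_cont} to $M\in\Tc^K$ uses higher Berezin transforms, as in \cite{S} for the disc and \cite{DDO} for symmetric domains. We include the short argument.

For $N\in\Nb$, let $\beta_N(z,w)$ be the $G$-invariant probability kernel such that $\beta_N(0,z)$ is a multiple of $h(z,z)^{\nu+N}$. These kernels concentrate on the diagonal as $N\to\infty$. By \eqref{eq_cont}, the operators
$$
M^{(N)}=\int_D\beta_N(0,z)M_z\,d\mu(z)
$$
converge to $M$ in norm. Since $h(z,w)^N$ is a polynomial in $(z,\bar w)$, it is the kernel of an operator of finite rank. A multiple $R_N$ of this operator satisfies $\langle R_Nk_z,k_z\rangle=\beta_N(0,z)$.

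Put $b(z,w)=\langle M_zk_w,k_w\rangle$ and $F(g)=b(0,g0)$. The Berezin symbols of $M^{(N)}$ and $F*R_N$ at $w$ are, respectively,
$$
\int\beta_N(0,z)\,b(z,w)\,d\mu(z)
\quad\text{and}\quad
\int b(0,z)\,\beta_N(z,w)\,d\mu(z).
$$
Invariant kernels on a symmetric space commute, so the two symbols agree. Hence $M^{(N)}=F*R_N$, which belongs to $\Tc^K$ by Proposition~\ref{prop_conv}. This completes the proof of Theorem~\ref{thm_rank}.

\appendix

\section{Proof of Proposition~\ref{prop_conv}}

The group $G$ is unimodular, and $\pi$ is irreducible and square-integrable. With our normalisation, the orthogonality relations read
$$
\int_G|\langle v,\pi(g)u\rangle|^2\,dg=\|u\|^2\|v\|^2 .
$$
For $A$ of rank one, the bound $\|F*A\|\le\|F\|_\infty\|A\|_1$ follows by the Cauchy--Schwarz inequality. The general case follows from the singular value decomposition.

Let $\mathcal L$ be the norm closure of the space of operators $T_a$, where $a$ is a symbol. Let $F$ be left $H$-invariant. For $x\in G$ we have $F*P_{x0}=T_a$, with the symbol
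$$
a(g0)=\int_KF(gkx^{-1})\,dk .
$$
The projections $P_z$ span a dense subspace of the trace class, because a bounded operator is determined by its Berezin symbol. Hence $F*A\in\mathcal L$ for every trace class operator $A$.

The space $\mathcal L$ is self-adjoint, so it remains to show that $T_aT_b\in\mathcal L$ for all symbols $a$ and $b$. By Lemma~\ref{lem_KS}, the integral
$$
T_aT_b=\iint a(z)b(w)P_zP_w\,d\mu(z)\,d\mu(w)
$$
converges absolutely in the weak sense. The region $d(z,w)>R$ contributes an operator of norm at most $\|Q_R\|\,\|a\|_\infty\|b\|_\infty$. Setting $z=g0$ and $w=gx0$, the remaining part is
$$
\int_{C}F_x*(P_0P_{x0})\,dx,\qquad F_x(g)=a(g0)\,b(gx0),
$$
where $C=\{x\in G:d(x0,0)\le R\}$ is compact.

Partition $C$ into finitely many Borel sets $C_i$ on which $P_{x0}$ varies by at most $\eps$ in trace norm, and choose $x_i\in C_i$. Up to an error of norm at most $\eps\,|C|\,\|a\|_\infty\|b\|_\infty$, the last integral equals
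$$
\sum_i\Big(\int_{C_i}F_x\,dx\Big)*(P_0P_{x_i0}).
$$
The functions in parentheses are left $H$-invariant, so this sum lies in $\mathcal L$. Letting $\eps\to0$ and then $R\to\infty$, we obtain $T_aT_b\in\mathcal L$. Thus $\mathcal L=\Tc^H$.

\end{document}
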